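\documentclass[reqno, a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{setup}[theorem]{Setup}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Superreplication in a Fixed-Income Market and\\ Non-Convex Weak Transport by Separation in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
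We give a short, elementary proof of the robust superreplication theorem of Acciaio, Beiglb\"ock and Pammer for fixed-income markets. A separation argument in finite dimensions produces finitely supported martingale models, and a weak limit of these models attains the superhedging price. No transport duality, minimax theorem, measurable selection or theorem of Strassen is used. The proof also shows that the static part of a hedge needs only cash, finitely many calls and two power options.

In a separate section, the same separation argument yields the duality and convexification theorems for weak transport with non-convex costs.

\medskip

\noindent\emph{keywords:} robust superhedging, fixed-income markets, theorem of the alternative, weak optimal transport
\end{abstract}

\section{Introduction}

Model-independent finance, which goes back to \cite{Ho98}, asks which prices of a derivative are compatible with the quoted prices of vanilla options. The answer usually takes the form of a duality: the largest price in a calibrated martingale model equals the least cost of a pathwise superhedge, see e.g.\ \cite{BHP13} and \cite{ABPS16}. \cite{ABP21} proved such a duality for a bond market with no deterministic num\'eraire. They obtained it from the theory of weak optimal transport (WOT), which they extended to non-convex costs. The purpose of this note is to prove their theorem directly.

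\subsection{Robust pricing setting}

Let $0<T_1<T_2<T_3$, and let $p(t,T)$ be the price at time $t$ of the zero coupon bond maturing at $T$. In units of the $T_2$-bond, the relevant prices are
\[
X_1=\tfrac1{p(T_1,T_2)},\qquad Y_1=\tfrac{p(T_1,T_3)}{p(T_1,T_2)},\qquad Y_2=p(T_2,T_3).
\]
Calls on $p(T_1,T_2)$ and $p(T_2,T_3)$ are quoted for all strikes. This fixes the laws $\mu$ of $X_1$ and $\nu$ of $Y_2$ under any $T_2$-forward measure. The claim to be priced has the discounted payoff $\Phi(X_1,Y_1)$. We refer to \cite[Section~2.1]{ABP21} for the discounting, and work with discounted quantities from now on. We write $\R_+=[0,\infty)$ and $\mu(f)=\int f\,d\mu$, and $b(p)$ for the mean of a probability $p$.

\begin{setup}\label{setup}
Let $r\ge1$, and let $\mu,\nu$ be probabilities on $\R_+$ with finite $r$-th moments.

A \emph{calibrated model} consists of a probability space, a sub-$\sigma$-field $\F_1$ and random variables $X_1,Y_1,Y_2$ such that $X_1$ is $\F_1$-measurable and\footnote{The martingale condition at time $0$ only says that the initial prices are the means of $\mu$ and $\nu$.}
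\[
X_1\sim\mu,\qquad Y_2\sim\nu,\qquad Y_1=\E[Y_2\,|\,\F_1].
\]
A \emph{superhedge} of $\Phi$ consists of continuous functions $\phi,\psi\colon\R_+\to\R$, bounded in absolute value by a multiple of $t\mapsto 1+t^r$, and an arbitrary function $\Delta\colon\R_+\to\R$, such that
\begin{equation}\label{eq:hedge}
\Phi(x,y)\le\phi(x)+\psi(z)+\Delta(y)(z-y)\qquad\text{for all }x,y,z\ge0.
\end{equation}
Its \emph{cost} is $\mu(\phi)+\nu(\psi)$.
\end{setup}

We call a function on $\R_+$ \emph{elementary} if it is the sum of a constant, a finite linear combination of calls $(t-k)^+$ with rational strikes $k\ge0$, and a nonnegative multiple of $t^r$. A superhedge is \emph{elementary} if $\phi,\psi$ are elementary and $\Delta$ is nonincreasing.

\subsection{Robust superreplication theorem}

The identity \eqref{eq:main} below is Theorem~1.3 of \cite{ABP21}.

\begin{theorem}\label{thm:main}
In Setup~\ref{setup}, let $\Phi\colon\R_+^2\to[-\infty,\infty)$ be upper semicontinuous, with $\Phi(x,y)\le K(1+x^r+y^r)$ for some $K\ge0$. Then
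\begin{equation}\label{eq:main}
\sup_{\text{calibrated models}}\E[\Phi(X_1,Y_1)]=\inf_{\text{superhedges}}\big\{\mu(\phi)+\nu(\psi)\big\},
\end{equation}
and the supremum is attained. The infimum is the same if $\Delta$ may depend on both $x$ and $y$, and also if only elementary superhedges are admitted.
\end{theorem}

\begin{remark}
A footnote to the theorem in \cite{ABP21} states that $\Delta$ may be taken increasing. With the sign convention of \eqref{eq:hedge} this should read decreasing. Indeed, let $r=2$ and $\Phi(x,y)=y^2$. For increasing $\Delta$, putting $x=z=0$ in \eqref{eq:hedge} would give $y^2\le\phi(0)+\psi(0)-\Delta(0)y$ for all $y\geq 0$.
\end{remark}

The original proof first transfers the problem to measures on a space of probability measures. There it invokes the existence and duality theorems of \cite{BBP19}, which rest on compactness in that space, on Fenchel--Moreau duality in infinite dimensions and on measurable selection. A Lipschitz approximation of the cost then makes $\phi$ continuous, and a convex envelope gives $\Delta$; see \cite[Proposition~3.3, Theorem~3.5, Proposition~3.11]{ABP21}. The later treatments of WOT duality by \cite{BPRS25} and \cite{Pr25} also build on \cite{BBP19}. Related dualities under martingale or convex order constraints are proved in \cite{BHP13}, \cite{PP17}, \cite{KR21} and \cite{LNST26}, by infinite-dimensional convex duality or by a minimax theorem combined with an earlier transport duality.

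Our proof needs the separation of convex sets in $\R^n$, Jensen's inequality and weak convergence of probabilities on $\R^3$. A \emph{scenario} will be a pair $(x,p)$, made of a value of $X_1$ and a finitely supported conditional law of $Y_2$, with $Y_1=b(p)$. Every finite mixture of scenarios is a martingale model, so only the option prices remain to be fitted. We fit them approximately and finitely many at a time. Since this relaxes the law of $X_1$ as well as that of $Y_2$, no kernel has to be selected, and $\phi$ is continuous from the outset. A single passage to the limit then deals with calibration, semicontinuity and attainment.

The ingredients are known; our contribution is this way of combining them. Lemma~\ref{lem:alt} is a classical theorem of the alternative, cf.\ \cite{FGH57}. Finite-dimensional multipliers are standard for markets with finitely many options, see \cite{DOR14}, and \cite{Ar16} derives Strassen's theorem from Farkas' lemma. The closest argument we know is \cite[Proposition~3.3]{ABKP26}. There the same separation step and weak compactness produce supermartingale models calibrated to bounded claims, with dynamic strategies among the test functions. The pairs $(x,p)$ come from \cite{BBP19}. Their link with convex envelopes goes back to \cite{St65} and \cite{GRST17}, and both convex functions called $u$ in our proof have counterparts in \cite[Proposition~3.11]{ABP21}. Hedges with finitely many calls appear in \cite{BHP13}, and controlling tails by an option that can only be bought is an idea from \cite{ABPS16}.

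\subsection{Weak transport formulation}

Theorem~\ref{thm:main} no longer depends on weak transport, but the method also gives short proofs of the main transport results of \cite{ABP21}. For a Polish space $\Z$ with a compatible metric $d$ and a base point $z_0$, put $w=1+d(\cdot,z_0)^r$. Let $\Cc_r(\Z)$ be the set of continuous functions bounded in absolute value by a multiple of $w$. Let $\Pc_r(\Z)$ be the set of probabilities integrating $w$, with the $r$-Wasserstein metric. We denote by $\Pi(\mu,\nu)$ the set of couplings $\pi(dx,dy)=\mu(dx)\pi_x(dy)$ of $\mu$ and $\nu$. The next three statements are Theorem~3.9, Proposition~1.5 and Theorem~1.6 of \cite{ABP21}.

\begin{theorem}\label{thm:convexify}
Let $\X,\Y$ be Polish, $\mu\in\Pc_r(\X)$ atomless, $\nu\in\Pc_r(\Y)$ and $C\in\Cc_r(\X\times\Pc_r(\Y))$. Let $C^{**}(x,\cdot)$ be the largest lower semicontinuous convex minorant of $C(x,\cdot)$. Then
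\[
\inf_{\pi\in\Pi(\mu,\nu)}\int C(x,\pi_x)\,\mu(dx)=\inf_{\pi\in\Pi(\mu,\nu)}\int C^{**}(x,\pi_x)\,\mu(dx).
\]
\end{theorem}

\begin{proposition}\label{prop:wt}
In Setup~\ref{setup}, let $\mu$ be atomless and $\Phi\in\Cc_r(\R_+^2)$. Then both sides of \eqref{eq:main} equal $\sup_{\pi\in\Pi(\mu,\nu)}\int\Phi(x,b(\pi_x))\,\mu(dx)$.
\end{proposition}

\begin{theorem}\label{thm:bary}
Let $\X$ be Polish, $\mu\in\Pc_r(\X)$ atomless, $\nu\in\Pc_r(\R^d)$ and $c\in\Cc_r(\X\times\R^d)$. Then, with $\phi\in\Cc_r(\X)$, $\psi\in\Cc_r(\R^d)$ and $\Delta\colon\R^d\to\R^d$ Borel,
\begin{align}
&\sup_{\pi\in\Pi(\mu,\nu)}\int c(x,b(\pi_x))\,\mu(dx)\notag\\
&\quad=\inf\big\{\mu(\phi)+\nu(\psi): c(x,y)\le\phi(x)+\psi(z)+\Delta(y)\cdot(z-y)\ \ \forall x,y,z\big\}\label{eq:D1}\\
&\quad=\inf\big\{\mu(\phi)+\nu(\psi): \psi\text{ convex},\ c(x,y)\le\phi(x)+\psi(y)\ \ \forall x,y\big\}.\label{eq:D2}
\end{align}
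\end{theorem}

\subsection{Organisation of the paper}

Section~\ref{sec:pricing} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:wot} proves the three transport statements, and takes from Section~\ref{sec:pricing} only Lemma~\ref{lem:alt}.

\section{Robust pricing problem}\label{sec:pricing}

\subsection{On separation}

In the next lemma, $f$ stands for a payoff, $g_1,\dots,g_n$ for the net gains of $n$ instruments, and $a$ for the initial capital.

\begin{lemma}\label{lem:alt}
Let $f,g_1,\dots,g_n$ be real functions on a nonempty set $S$. Assume that no nonnegative linear combination of $g_1,\dots,g_n$ has a strictly positive infimum. Then for $a\in\R$ and $\epsilon>0$ at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item\label{it:hedge} $f\le a+\sum_{k=1}^n\lambda_kg_k$ on $S$, for some $\lambda_1,\dots,\lambda_n\ge0$;
\item\label{it:model} some finitely supported probability $P$ on $S$ satisfies $P(f)>a-\epsilon$ and $P(g_k)<\epsilon$ for $k=1,\dots,n$.
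\end{enumerate}
\end{lemma}

\begin{proof}
Put $g_0=a-f$. If \ref{it:model} fails, the convex hull of $\{(g_0(s),\dots,g_n(s)):s\in S\}$ does not meet $(-\infty,\epsilon)^{n+1}$. Hence there is $\lambda\in\R^{n+1}\setminus\{0\}$ with
\[
\textstyle\sum_{k=0}^n\lambda_kg_k(s)\ge\sum_{k=0}^n\lambda_kt_k\qquad\text{for all }s\in S\text{ and }t_0,\dots,t_n<\epsilon.
\]
Letting $t_k\to-\infty$ shows that $\lambda_k\ge0$. Letting all $t_k\uparrow\epsilon$ gives $\sum_k\lambda_kg_k\ge\epsilon\sum_k\lambda_k>0$. The assumption rules out $\lambda_0=0$, and division by $\lambda_0$ yields \ref{it:hedge}.
\end{proof}

\subsection{Proof of the superreplication theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: model prices do not exceed hedging costs.} We may assume $\Phi\not\equiv-\infty$. Take a superhedge, allowing $\Delta$ to depend on $(x,y)$, and set
\[
u(z)=\sup_{x,y\ge0}\big\{\Phi(x,y)-\phi(x)-\Delta(x,y)(z-y)\big\},\qquad z\ge0.
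\]
This is a supremum of affine functions, with $u\le\psi$ and $\Phi(x,y)\le\phi(x)+u(y)$. In any calibrated model, Jensen's inequality gives
\[
\E[\Phi(X_1,Y_1)]\le\mu(\phi)+\E[u(Y_1)]\le\mu(\phi)+\E[u(Y_2)]\le\mu(\phi)+\nu(\psi).
\]

Let $D$ be the infimal cost of an \emph{elementary} superhedge. All assertions follow once we find a calibrated model with $\E[\Phi(X_1,Y_1)]\ge D$. Calibrated models exist (take $Y_1=Y_2$ independent of $X_1$), so we may assume $D>-\infty$. Choose real numbers $a_n<D$ with $a_n\to D$, and put $\Phi_n=\max(\Phi,-n)$.

\medskip
\emph{Step 2: finite models.} Let $S$ be the set of pairs $(x,p)$, where $x\ge0$ and $p$ is a finitely supported probability on $\R_+$. Let $\Hc$ consist of the functions $t^r$ and $\pm(t-k)^+$, $k\ge0$ rational. Enumerate as $g_1,g_2,\dots$ the functions
\[
(x,p)\mapsto h(x)-\mu(h),\qquad(x,p)\mapsto p(h)-\nu(h),\qquad h\in\Hc.
\]
For $\lambda_k\ge0$, the function $a+\sum_{k\le n}\lambda_kg_k$ has the form $\phi(x)+p(\psi)$, with $\phi,\psi$ elementary and $\mu(\phi)+\nu(\psi)=a$. For $a=0$ its infimum is not positive, as one sees by taking $p=\delta_z$ and integrating against $\mu(dx)\nu(dz)$. So Lemma~\ref{lem:alt} applies, with $f(x,p)=\Phi_n(x,b(p))$, $a=a_n$ and $\epsilon=1/n$.

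Suppose that \ref{it:hedge} holds. Then $\Phi_n(x,b(p))\le\phi(x)+p(\psi)$ on $S$, for elementary $\phi,\psi$ of cost $a_n$. The function
\[
u(y)=\inf\{p(\psi): p\text{ finitely supported on }\R_+,\ b(p)=y\}
\]
satisfies $\Phi_n(x,y)-\phi(x)\le u(y)\le\psi(y)$, so it is finite. It is convex, because the measures $p$ can be mixed. Its right derivative $u'$ is finite even at $0$: we have $u(0)=\psi(0)$, and an elementary $\psi$ obeys a bound $\psi(z)\ge\psi(0)-Lz$, which $u$ inherits. By the tangent inequality and $u\le\psi$,
\[
\Phi(x,y)\le\phi(x)+u(y)\le\phi(x)+\psi(z)-u'(y)(z-y)\qquad\text{for all }x,y,z\ge0.
\]
Thus $(\phi,\psi,-u')$ is an elementary superhedge of cost $a_n<D$, which is impossible.

Therefore \ref{it:model} holds for some $P_n$. Draw $(x,p)$ from $P_n$, then draw $z$ from $p$, and let $Q_n$ be the law of $(x,b(p),z)$. Write $X,Y,Z$ for the coordinates of $\R_+^3$ and $\E_n$ for expectation under $Q_n$. Then
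\begin{gather}
\E_n[Z\,|\,X,Y]=Y,\qquad\E_n[\Phi_n(X,Y)]>a_n-1/n,\label{eq:finite}\\
\limsup_n\E_n[h(X)]\le\mu(h),\qquad\limsup_n\E_n[h(Z)]\le\nu(h)\qquad(h\in\Hc).\label{eq:calib}
\end{gather}

\medskip
\emph{Step 3: the limit.} Calls occur in $\Hc$ with both signs, so by \eqref{eq:calib} their prices converge to the market prices. Indicators of half-lines can be squeezed between call spreads, hence the laws of $X$ and $Z$ under $Q_n$ converge weakly to $\mu$ and $\nu$. Using $(t^r-R)^+=t^r-\min(t^r,R)$ and \eqref{eq:calib} for $h(t)=t^r$, we get
\[
\limsup_n\E_n[(X^r-R)^+]\le\int(t^r-R)^+\,\mu(dt)\longrightarrow0\qquad(R\to\infty).
\]
The same holds for $Z$ and $\nu$, and $\E_n[(Y^r-R)^+]\le\E_n[(Z^r-R)^+]$ by Jensen's inequality. So $W=1+X^r+Y^r+Z^r$ is uniformly integrable under $(Q_n)$. In particular $(Q_n)$ is tight. Along a subsequence, $Q_n$ converges weakly to some $Q$, and $\E_n[W]\to\E_Q[W]<\infty$. If $G$ is upper semicontinuous and $G\le cW$ for a constant $c$, the portmanteau theorem applied to $G-cW$ gives
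\begin{equation}\label{eq:usc}
\limsup_n\E_n[G]\le\E_Q[G].
\end{equation}

First take $G=\pm h(X,Y)(Z-Y)$ with $h$ bounded and continuous. By \eqref{eq:finite} and \eqref{eq:usc} we get $\E_Q[Z\,|\,X,Y]=Y$. Hence $(X,Y,Z)$, with $\F_1=\sigma(X,Y)$, is a calibrated model under $Q$. Next take $G=\Phi_m(X,Y)$. As $\Phi_m\ge\Phi_n$ for $n\ge m$, we get $\E_Q[\Phi_m(X,Y)]\ge D$. Monotone convergence as $m\to\infty$ yields $\E_Q[\Phi(X,Y)]\ge D$.
\end{proof}

\section{Weak Optimal Transport problem}\label{sec:wot}

We now let the payoff be a general function $F(x,p)$ of the scenario. We continue to maximize, so a cost $C$ corresponds to $F=-C$.

\subsection{Notation and setting}

We use the following standard facts, see \cite[Chapter~6]{Vi09}. The space $\Pc_r(\Z)$ is Polish. A sequence $p_n$ converges to $p$ in it if and only if $p_n\to p$ weakly and $p_n(w)\to p(w)$. In that case $p_n(f)\to p(f)$ for all $f\in\Cc_r(\Z)$. A tight set of probabilities under which $w$ is uniformly integrable is relatively compact in $\Pc_r(\Z)$. We also fix a countable family $\Hc_\Z=-\Hc_\Z$ of continuous functions $\Z\to[-1,1]$ that determines weak convergence.

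Let $\mu\in\Pc_r(\X)$ and $\nu\in\Pc_r(\Y)$. From now on $S=\X\times\Pc_r(\Y)$ and $V(x,p)=w(x)+p(w)$, so that $\Cc_r(S)$ consists of the continuous functions bounded in absolute value by a multiple of $V$. As in \cite{BBP19}, let $\Lambda(\mu,\nu)$ be the set of probabilities $P$ on $S$ with first marginal $\mu$ and $\int p\,P(dx,dp)=\nu$. For $\pi\in\Pi(\mu,\nu)$, the law of $(x,\pi_x)$ under $\mu$ lies in $\Lambda(\mu,\nu)$.

The next statement is part of \cite[Proposition~3.2]{ABP21}, where it is deduced from the density of Monge couplings \citep{Pr07}. We prove it by the usual device of splitting cells.

\begin{proposition}\label{prop:split}
If $\mu$ is atomless and $F\in\Cc_r(S)$, then
\[
\sup_{\pi\in\Pi(\mu,\nu)}\int F(x,\pi_x)\,\mu(dx)=\sup_{P\in\Lambda(\mu,\nu)}P(F).
\]
\end{proposition}

\begin{proof}
Only `$\ge$' needs proof. Fix $P\in\Lambda(\mu,\nu)$. With $\Hc_\Y=\{h_1,h_2,\dots\}$, the metric
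\[
\varrho(p,q)=|p(w)-q(w)|+\textstyle\sum_k2^{-k}|p(h_k)-q(h_k)|
\]
induces the topology of $\Pc_r(\Y)$, and its closed balls are stable under mixtures.

Take countable Borel partitions $(A_i)$ of $\X$ and $(B_j)$ of $(\Pc_r(\Y),\varrho)$ into sets of diameter at most $1/n$. Put $m_{ij}=P(A_i\times B_j)$, and discard the pairs with $m_{ij}=0$. Since $\mu$ is atomless and $\sum_jm_{ij}=\mu(A_i)$, there are disjoint Borel sets $A_{ij}\subseteq A_i$ with $\mu(A_{ij})=m_{ij}$. Define
\[
p_{ij}=\frac1{m_{ij}}\int_{A_i\times B_j}p\,P(dx,dp),\qquad\pi^n=\sum_{i,j}\mu|_{A_{ij}}\otimes p_{ij}.
\]
As $\sum m_{ij}p_{ij}=\nu$, we have $p_{ij}\in\Pc_r(\Y)$ and $\pi^n\in\Pi(\mu,\nu)$.

Let $(\xi,\eta)$ have law $P$. On the event $\{(\xi,\eta)\in A_i\times B_j\}$, draw $\xi_n$ from $\mu(\cdot\,|\,A_{ij})$ and put $\eta_n=p_{ij}$. Then $\xi_n\sim\mu$ and $\eta_n=\pi^n_{\xi_n}$. Moreover $d(\xi_n,\xi)\le1/n$ and $\varrho(\eta_n,\eta)\le1/n$, whence $V(\xi_n,\eta_n)\le2^rV(\xi,\eta)$. By dominated convergence,
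\[
\int F(x,\pi^n_x)\,\mu(dx)=\E[F(\xi_n,\eta_n)]\longrightarrow P(F).\qedhere
\]
\end{proof}

\subsection{Weak transport duality for non-convex cost}

Call $(\phi,\psi)\in\Cc_r(\X)\times\Cc_r(\Y)$ \emph{admissible} for $F$ if $F(x,p)\le\phi(x)+p(\psi)$ on $S$. Let $D(F)$ be the infimum of $\mu(\phi)+\nu(\psi)$ over admissible pairs. The following is the duality of \cite[Theorem~3.5]{ABP21} in terms of such pairs. The tightness argument in the proof is a variant of the one in \cite[Section~2]{BBP19}.

\begin{theorem}[Duality]\label{thm:dual}
Let $F\colon S\to[-\infty,\infty)$ be upper semicontinuous, with $F\le KV$ for some $K\ge0$. Then $\max_{P\in\Lambda(\mu,\nu)}P(F)=D(F)$.
\end{theorem}

\begin{proof}
Integrating the admissibility condition gives $P(F)\le D(F)$ for every $P$ in the nonempty set $\Lambda(\mu,\nu)$. So we may assume $D(F)>-\infty$, and choose real numbers $a_n<D(F)$ tending to $D(F)$. Put $F_n=\max(F,-n)$.

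Enumerate as $g_1,g_2,\dots$ the functions $h(x)-\mu(h)$ with $h\in\Hc_\X\cup\{w\}$, and $p(h)-\nu(h)$ with $h\in\Hc_\Y\cup\{w\}$. Each $g_k(x,\delta_z)$ has mean zero under $\mu\otimes\nu$, so Lemma~\ref{lem:alt} applies with $f=F_n$, $a=a_n$ and $\epsilon=1/n$. Alternative \ref{it:hedge} would give an admissible pair of cost $a_n$. Hence there are finitely supported $P_n$ with
\[
P_n(F_n)>a_n-1/n,\qquad P_n(g_k)<1/n\quad(k\le n).
\]
Let $\mu_n$ be the first marginal of $P_n$, and $\nu_n=\int p\,P_n(dx,dp)$. Then $\mu_n\to\mu$ weakly and $\limsup_n\mu_n(w)\le\mu(w)$. Since weak convergence implies $\liminf_n\mu_n(w)\ge\mu(w)$, we have $\mu_n\to\mu$ in $\Pc_r(\X)$. Likewise $\nu_n\to\nu$ in $\Pc_r(\Y)$.

The finite measures $w\,d\nu_n$ converge weakly. By Prokhorov's theorem there are compact sets $L_j\subseteq\Y$ with $\int_{L_j^c}w\,d\nu_n\le4^{-j}$ for all $n$. Each of the sets
\[
M_m=\Big\{p\in\Pc_r(\Y):\int_{L_j^c}w\,dp\le2^{-j}\text{ for all }j>m\Big\}
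\]
is relatively compact in $\Pc_r(\Y)$, and Markov's inequality gives $P_n(\X\times M_m^c)\le2^{-m}$. As $(\mu_n)$ is tight, so is $(P_n)$. Let $P$ be the weak limit of a subsequence.

Testing with $h(x)$ and $p(h)$ for bounded continuous $h$ shows that $P\in\Lambda(\mu,\nu)$. Consequently $P_n(V)=\mu_n(w)+\nu_n(w)\to P(V)$. The portmanteau theorem for $F_m-KV\le0$ gives
\[
P(F_m)\ge\limsup_nP_n(F_m)\ge\limsup_nP_n(F_n)\ge D(F).
\]
Monotone convergence as $m\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convexify}]
If $(\phi,\psi)$ is admissible for $-C$, then $p\mapsto-\phi(x)-p(\psi)$ is a continuous affine minorant of $C(x,\cdot)$. Therefore $-\phi(x)-p(\psi)\le C^{**}(x,p)\le C(x,p)$, and integration gives\footnote{The two bounds on $C^{**}$ are measurable, so the argument holds whether its integral is read as an upper or a lower integral.}
\[
-D(-C)\le\inf_{\pi\in\Pi(\mu,\nu)}\int C^{**}(x,\pi_x)\,\mu(dx)\le\inf_{\pi\in\Pi(\mu,\nu)}\int C(x,\pi_x)\,\mu(dx).
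\]
The outer terms agree by Proposition~\ref{prop:split} and Theorem~\ref{thm:dual}.
\end{proof}

\subsection{Barycentric cost functions}

Let $\Y$ be $\R_+$ or $\R^d$. The map $b$ is continuous on $\Pc_r(\Y)$, and $|b(p)|^r\le\int|y|^r\,p(dy)$. Hence $F(x,p)=c(x,b(p))$ lies in $\Cc_r(S)$ whenever $c\in\Cc_r(\X\times\Y)$.

\begin{proof}[Proof of Proposition~\ref{prop:wt}]
Put $F(x,p)=\Phi(x,b(p))$. Given $\pi\in\Pi(\mu,\nu)$, let $(X_1,Y_2)\sim\pi$ and $\F_1=\sigma(X_1)$. This is a calibrated model with $Y_1=b(\pi_{X_1})$, and its price is $\int F(x,\pi_x)\,\mu(dx)$. Conversely, given a calibrated model, let $P$ be the joint law of $X_1$ and the conditional law of $Y_2$ given $\F_1$. Then $P\in\Lambda(\mu,\nu)$ and $P(F)=\E[\Phi(X_1,Y_1)]$. The claim follows from Proposition~\ref{prop:split} and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bary}]
Put $F(x,p)=c(x,b(p))$. By Proposition~\ref{prop:split} and Theorem~\ref{thm:dual}, the supremum equals $D(F)$. Let $D_1$ and $D_2$ be the infima in \eqref{eq:D1} and \eqref{eq:D2}. We show that $D(F)\le D_1\le D_2\le D(F)$.

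For the first inequality, put $y=b(p)$ in the constraint of \eqref{eq:D1} and integrate against $p(dz)$. For the second, let $-\Delta(y)$ be the subgradient of least norm of the convex function $\psi$ at $y$, which is Borel in $y$. For the third, let $(\phi,\psi)$ be admissible for $F$ and put $u(y)=\inf\{p(\psi):p\in\Pc_r(\R^d),\ b(p)=y\}$. Then
\[
c(x,y)-\phi(x)\le u(y)\le\psi(y)\qquad\text{for all }x,y.
\]
So $u$ is a finite convex function on $\R^d$, hence continuous, and these bounds place it in $\Cc_r(\R^d)$. The pair $(\phi,u)$ satisfies the constraint of \eqref{eq:D2} and costs no more than $(\phi,\psi)$.
\end{proof}

\end{document}
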